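\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Failure of the Thullen--Siu theorem]{Failure of the Thullen--Siu
extension theorem for mappings into compact complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simply connected compact complex threefold $X$ and a holomorphic
map from the complement of a line in $\C^2$ to $X$ which extends across a
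nonempty bounded open part of the line and is essentially singular at all its
other points. Thus Siu's Thullen-type theorem for K\"ahler targets fails for
general compact targets, even if a nowhere dense part of the hypersurface is
allowed to remain singular. Three is the least dimension of a target for which
this can happen.
\end{abstract}

\maketitle

\section*{Introduction}

Essential singularities spread along hypersurfaces. For meromorphic functions
this principle goes back to Levi and to Thullen \cite{Th}. Siu \cite{Si} proved
it for mappings in the following form.
\begin{quote}
{\it Let $V$ be an irreducible hypersurface in a complex manifold $M$, and let
$G\subset M$ be an open set which meets $V$. If $X$ is a compact K\"ahler
manifold, then every meromorphic map $f:(M\sm V)\cup G\to X$ extends
meromorphically to $M$.}
\end{quote}

This cannot hold verbatim for all compact $X$, since the projection of
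$\C^2\sm\{0\}$ onto a Hopf surface does not extend to the origin. That
singularity has codimension two, however. The question is whether the
hypersurface itself disappears: {\it if $X$ is any compact complex manifold, must
$f$ extend across a dense open subset of $V$?}

This is the limiting case $r=0$ of the question with which Ivashkovich opens
\cite{Iv-2}. There $f$ is given on $\De^n\times\{r<|u|<1\}$ and on $U\times\De$,
where $\De$ is the unit disk and $U\subset\De^n$ is open and nonempty. One asks
for the largest $\hat U$ such that $f$ extends to $\hat U\times\De$. For
K\"ahler $X$ the answer is $\hat U=\De^n$ \cite{Iv-1}. If $X$ has a
$dd^c$-closed Hermitian form, then $f$ extends outside a closed set of Hausdorff
$(2n-1)$-measure zero, so that $\hat U$ is dense \cite{Iv-2}. This covers all
compact surfaces, for which the remaining singular set is analytic of
codimension two \cite[Corollary~1]{Iv-2}.

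For $r>0$ the set $\hat U$ need not be dense. Indeed, Kato \cite{Ka-2} found a
holomorphic map from the exterior of a ball in $\C^2$ to a compact threefold
which is singular on the whole sphere. A sphere does not lie in a complex
hypersurface, so this does not decide the case $r=0$. Neither do the countable
and Cantor-type singular sets of \cite{Iv-2}, which contain no open piece of a
hypersurface. As far as we know, the case $r=0$ has remained open. We answer it
in the negative.

\begin{theo}\label{main}
There exist a simply connected compact complex manifold $X$ of dimension $3$, a
nonempty bounded open set $W\subset\C\subset\PP^1$, and a holomorphic map
$$f:\big[\PP^1\times\C^*\big]\cup\big[W\times\C\big]\to X$$
such that for every $s\in\C\sm W$ the curve $f(s,u)$ has no limit as $u\to0$.
The map $f$ has no meromorphic extension to a neighborhood of any point of
$(\PP^1\sm W)\times\{0\}$.
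\end{theo}

By the result on surfaces quoted above, the dimension of $X$ cannot be lowered.
Rescaling $s$ makes $W$ as small as we please. If we instead move a point of $W$
to infinity, we obtain a holomorphic map $\C^2\sm(K\times\{0\})\to X$, where
$K\subset\C$ is compact with nonempty interior and every point of $K\times\{0\}$
is an essential singularity. The same $X$ serves for sources of all dimensions,
and the two kinds of behavior can be placed almost at will:

\begin{cor}\label{stein}
Let $V$ be the zero set of a holomorphic function $v\not\equiv0$ on a connected
Stein manifold $M$. Let $K_0,K_1\subset V$ be disjoint compact sets whose union
is holomorphically convex in $M$. Then there is a holomorphic map $M\sm V\to X$
which extends holomorphically to a neighborhood of $K_0$ and has no meromorphic
extension at any point of $V$ near $K_1$.
\end{cor}

The set $W$ is a slice of an attracting basin of a H\'enon map. We compactify the
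suspension of this map over an elliptic curve, and then replace two elliptic
curves in the result by Hopf surfaces. A surgery of this kind was introduced by
Tsuji \cite{Ts}. The compactification is obtained by identifying the two ends of
a piece of an algebraic variety. This device comes from Kato \cite{Ka-1}; it was
applied to the basin at infinity of a H\'enon map by Dloussky and Oeljeklaus
\cite{DO}, and in higher dimensions by Renaud \cite{Re}. The piece that we use
carries a $\C^*$-action, as do the birational cobordisms of W{\l}odarczyk
\cite{Wl}.

\section{Reductions}

Let $h$ be a polynomial automorphism of $\C^k$ which is not affine. We write
$h^+$ and $h^-$ for the homogeneous parts of top degree of $h$ and $h^{-1}$.
Following Sibony \cite{Sb}, we call $h$ {\it regular} if $h^+$ and $h^-$ have no
common zero other than the origin. For a real number $\lambda>1$ we put
$$T=\C^k\times\C^*,\qquad F(z,u)=(h(z),\lambda u),\qquad Y=T/\langle F\rangle .$$
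The action of $F$ is free and proper, since this is so on the second factor.
Hence $Y$ is a complex manifold and the projection $q:T\to Y$ is a covering. The
vector field $\xi=u\,\partial/\partial u$ descends to $Y$.

We shall deduce Theorem \ref{main} from the following result, which is proved in
\S2.

\begin{prop}\label{comp}
Let $h$ be regular and let $\lambda$ be sufficiently large. Then $Y$ is the
complement of a nowhere dense analytic set in a compact complex manifold $\ol Y$
with these properties:
\begin{enumerate}
\item[i)] $\xi$ extends holomorphically to $\ol Y$;
\item[ii)] if $(z(t),u(t))$, $0\le t<1$, is a path in $T$ such that $z(t)$ is
bounded and $u(t)\to0$ as $t\to1$, then $q(z(t),u(t))$ has no limit in $\ol Y$;
\item[iii)] if $b,v\in\C^k$, $h^+(v)\ne0$ and $h^-(v)\ne0$, then
$s\mapsto q(b+sv,1)$ extends to a holomorphic map $\PP^1\to\ol Y$ which sends
$\infty$ into $\ol Y\sm Y$.
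\end{enumerate}
\end{prop}

We next describe the surgery. Let $g$ be an automorphism of a complex manifold
$B$ with an attracting fixed point $a$ whose basin is all of $B$. Let $\mu>1$ and
$G(z,w)=(g(z),\mu w)$. Consider
$$Q=(B\times\C^*)/\langle G\rangle,\qquad
R=\big((B\sm\{a\})\times\C\big)/\langle G\rangle .$$
Let $E\subset Q$ be the elliptic curve $\{z=a\}$, and let $D\subset R$ be the
hypersurface $\{w=0\}$. Then $Q\sm E=R\sm D$.

\begin{lem}\label{surgery}
Suppose that $Q$ is an open subset of a compact complex manifold $M$. Then the
union $M'$ of $M\sm E$ and $R$, glued along $Q\sm E=R\sm D$, is a compact complex
manifold.
\end{lem}

\begin{proof}
Choose a coordinate ball $O$ centered at $a$ such that
$\|g(z)\|\le\theta\|z\|$ on $\ol O$ for some $\theta<1$. The images of the shell
$\ol O\sm g(O)$ under the powers of $g$ form a locally finite cover of
$B\sm\{a\}$, and they meet only along their boundaries. Take a continuous
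function $\rho$ from the shell to $[\frac12,1]$, equal to $1$ on $\partial O$ and
to $\frac12$ on $g(\partial O)$. Extend it by $\rho\circ g=\rho/2$ and
$\rho(a)=0$. For $n\in\Z$ we have $\rho\le2^{-n}$ on $g^n(O)$ and $\rho\ge2^{-n}$
outside $g^n(O)$. So $\rho:B\to[0,\infty)$ is continuous and proper, and it
vanishes only at $a$. In particular $g$ acts freely and properly on $B\sm\{a\}$,
and $R$ is a complex manifold.

Define $\kappa>0$ by $\mu^\kappa=2$. The function $\psi=\rho(z)|w|^\kappa$ is
$G$-invariant. It induces continuous functions on $Q$ and on $R$, with zero sets
$E$ and $D$. Both are proper. Indeed, every point of $Q$ has a representative
with $1\le|w|\le\mu$, and there $\rho\le\psi$. Every point of $R$ has a
representative with $\frac12\le\rho\le1$, and there $|w|^\kappa\le2\psi$.

In particular $Q\cap\{\psi\le1\}$ is closed in $M$. If two points of $M'$ lie
neither both in $M\sm E$ nor both in $R$, then one is in $D$ and the other is in
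$M\sm Q$. They are separated by the open sets $R\cap\{\psi<1\}$ and
$M\sm(Q\cap\{\psi\le1\})$. Thus $M'$ is Hausdorff. It is the union of the compact
sets $R\cap\{\psi\le1\}$ and $M\sm(Q\cap\{\psi<1\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{comp}]
\

a) {\it The automorphism.} We take $k=2$ and
$$h(z_1,z_2)=\Big(z_2,\ \tfrac54(3z_2^2-2z_2^3)-\tfrac14z_1\Big).$$
Its inverse is $(z_1,z_2)\mapsto(15z_1^2-10z_1^3-4z_2,\,z_1)$. Thus
$h^+=(0,-\frac52z_2^3)$ and $h^-=(-10z_1^3,0)$, and $h$ is regular. The points
$a=(0,0)$ and $a'=(1,1)$ are fixed, and at both of them the eigenvalues of $dh$
are $\pm i/2$. Let $B$ and $B'$ be their basins. These are disjoint open sets,
invariant under $h$ and $h^{-1}$.

On the set
$$\Sigma=\{|z_2|\ge3,\ |z_1|\le2|z_2|\}$$
the second component of $h$ has modulus at least
$\frac{45}4|z_2|-\frac12|z_2|\ge2|z_2|$. Hence $h(\Sigma)\subset\Sigma$, and all
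orbits in $\Sigma$ tend to infinity. So $\Sigma$ is disjoint from $B\cup B'$.

\smallskip
b) {\it The threefold.} Fix $\lambda$ and $\ol Y$ as in Proposition \ref{comp}.
The manifold $\ol Y$ contains the disjoint open sets
$$Q=(B\times\C^*)/\langle F\rangle,\qquad Q'=(B'\times\C^*)/\langle F\rangle,$$
and these contain the elliptic curves $E=\{z=a\}$ and $E'=\{z=a'\}$. We apply
Lemma \ref{surgery} to $Q$ with $G=F$. This replaces $E$ by the surface
$D=\{u=0\}$ of
$$R=\big((B\sm\{a\})\times\C\big)/\langle F\rangle .$$
Clearly $\xi$ extends to $R$.

On $Q'$ we first change coordinates. The eigenvalues $\alpha_1=i/2$ and
$\alpha_2=-i/2$ have equal moduli, so there are no resonances, and $h$ is
linearizable at $a'$ by Poincar\'e's theorem. By iteration, the linearizing chart
extends to a biholomorphism $y:B'\to\C^2$ with $y_j\circ h=\alpha_jy_j$. Write
$u=e^\tau$ and $\ell=\log\lambda$. Then $Q'$ is the quotient of $\C^2\times\C$ by
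the commuting maps
$$S(y,\tau)=(y,\tau+2\pi i),\qquad
\tilde F(y,\tau)=(\alpha_1y_1,\alpha_2y_2,\tau+\ell).$$
Choose $\beta_j\in\C$ with $e^{\beta_j\ell}=\alpha_j$ and
$\operatorname{Im}\beta_j<0$. The functions
$$\zeta_j=y_je^{-\beta_j\tau},\qquad w=e^{-2\pi i\tau/\ell}$$
identify $(\C^2\times\C)/\langle\tilde F\rangle$ with $\C^2\times\C^*$. On this
quotient $S$ acts by
$$\zeta_j\mapsto e^{-2\pi i\beta_j}\zeta_j,\qquad w\mapsto e^{4\pi^2/\ell}\,w.$$
Since $|e^{-2\pi i\beta_j}|<1$, Lemma \ref{surgery} applies with $G=S$. It
replaces $E'$ by the surface $D'=\{w=0\}$ of
$R'=((\C^2\sm\{0\})\times\C)/\langle S\rangle$. In the new coordinates
$$\xi=-\beta_1\zeta_1\frac{\partial}{\partial\zeta_1}
-\beta_2\zeta_2\frac{\partial}{\partial\zeta_2}
-\frac{2\pi i}{\ell}\,w\frac{\partial}{\partial w},$$
so $\xi$ extends to $R'$ and has no zeros there.

We let $X$ be the compact connected threefold produced by the two surgeries:
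$$X=\big[\ol Y\sm(E\cup E')\big]\cup D\cup D'.$$
It contains $Y^\circ=Y\sm(E\cup E')$ as the complement of a nowhere dense
analytic set. The field $\xi$ is holomorphic on $X$, hence complete. Its flow has
period $2\pi i$ on $Y^\circ$, and so on $X$. We thus have a holomorphic
$\C^*$-action on $X$, with $t\cdot q(z,u)=q(z,tu)$ on $Y^\circ$.

\smallskip
c) {\it $X$ is simply connected.} Since $X\sm Y^\circ$ is a proper analytic
subset, the map $\pi_1(Y^\circ)\to\pi_1(X)$ is onto. The universal cover of
$Y^\circ$ is $(\C^2\sm\{a,a'\})\times\C$. Its deck group is $\Z^2$, generated by
$S(z,\tau)=(z,\tau+2\pi i)$ and $\tilde F(z,\tau)=(h(z),\tau+\ell)$. The circle
$|u|=1$, with $z\in B\sm\{a\}$ fixed, represents $S$ and is contractible in $R$.
The circle $|w|=1$, with $\zeta\ne0$ fixed, represents $\tilde F^{-1}$ and is
contractible in $R'$. Hence $\pi_1(X)$ is trivial.

\smallskip
d) {\it The map.} Choose $0<\eta<1$ with $(0,\eta)\in B$, and put
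$$\gamma(s)=(s,s+\eta),\qquad W=\gamma^{-1}(B).$$
The line $\gamma$ avoids $a$ and $a'$. The open set $W$ contains $0$. It is
bounded, because $\gamma(s)\in\Sigma$ for $|s|\ge4$. By property (iii) with
$v=(1,1)$, the map $q(\gamma(s),1)$ extends to a holomorphic map
$\sigma:\PP^1\to\ol Y\sm(E\cup E')\subset X$. We define
$$f(s,u)=u\cdot\sigma(s),\qquad (s,u)\in\PP^1\times\C^*.$$
For $s\in\C$ we have $f(s,u)=q(\gamma(s),u)$. For $s\in W$ this is the class of
$(\gamma(s),u)$ in $R$, which makes sense for $u=0$ as well. So $f$ extends
holomorphically to $W\times\C$.

\smallskip
e) {\it The singularities.} Let $s\in\C\sm W$, and suppose that $f(s,u)$ tends to
a point $x\in X$ as $u\to0$. Then $t\cdot x=\lim f(s,tu)=x$ for all $t\in\C^*$.
So $\xi(x)=0$, and $x\notin D'$. Since $\gamma(s)\notin B$, the curve $f(s,\C^*)$
does not meet the neighborhood $R$ of $D$, and $x\notin D$. Therefore
$x\in\ol Y\sm(E\cup E')$, contrary to property (ii).

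If $f$ had a meromorphic extension near $(s,0)$, its restriction to
$\{s\}\times\C$ would be a meromorphic map of one variable near $u=0$. It would
then be holomorphic there, which we have just excluded for $s\in\C\sm W$.
Finally, every neighborhood of $(\infty,0)$ contains such points $(s,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stein}]
By the Oka--Weil theorem there is a holomorphic function $g$ on $M$ with
$g(K_0)\subset W$ and $|g|>4$ on $K_1$. The map $f\circ(g,v)$ is holomorphic on
$(M\sm V)\cup g^{-1}(W)$. Suppose that it extends meromorphically near a point of
$V\cap\{|g|>4\}$. Indeterminacy sets have codimension at least two, so the
extension is holomorphic at some point $m\in V\cap\{|g|>4\}$.

Take a path in $\{|g|>4\}\sm V$ which tends to $m$. Its image converges in $X$.
This image lies in $q(\Sigma\times\C^*)$, and hence in the compact set
$\ol Y\sm(Q\cup Q')$, which is common to $X$ and $\ol Y$. So it also converges in
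$\ol Y$, contrary to property (ii).
\end{proof}

\section{Proof of Proposition \ref{comp}}

We shall find a fundamental domain for $F$ whose two boundary components can be
compactified independently of each other. Put $N(z)=(1+\|z\|^2)^{1/2}$. The only
use of regularity is in the next lemma, an elementary archimedean analogue of
Silverman's height inequality for H\'enon maps \cite{Sv}.

\begin{lem}\label{convex}
There is a constant $c>0$ such that
$$N(h(z))\,N(h^{-1}(z))\ge c\,N(z)^{5/2}\qquad\text{for all }z\in\C^k.$$
\end{lem}

\begin{proof}
Let $d,\delta\ge2$ be the degrees of $h$ and $h^{-1}$. We have
$N\circ h\le CN^d$ and $N\circ h^{-1}\le CN^\delta$. Evaluating these at
$h^{-1}(z)$ and at $h(z)$ respectively, we find $c_1>0$ with
$$N(h^{-1}(z))\ge c_1N(z)^{1/d},\qquad N(h(z))\ge c_1N(z)^{1/\delta}.$$
By regularity, $\max(\|h^+\|,\|h^-\|)$ has a positive minimum on the unit sphere.
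So there is $c_2>0$ such that every $z$ of large norm satisfies
$$N(h(z))\ge c_2N(z)^d\qquad\text{or}\qquad N(h^{-1}(z))\ge c_2N(z)^\delta .$$
The product is then at least $c_1c_2N(z)^{d+1/d}$ or
$c_1c_2N(z)^{\delta+1/\delta}$, and both exponents are at least $5/2$. On the
remaining bounded set it suffices to decrease the constant.
\end{proof}

Let $\lambda>1$ satisfy $\log(c\lambda)\ge1$, and define a function on $T$ by
$$\Phi(z,u)=\log|u|+\log N(h(z))-\log N(z).$$
Lemma \ref{convex}, applied at the point $h(z)$, gives
\begin{equation}\label{gap}
\Phi\circ F-\Phi=\log\frac{\lambda\,N(h^2(z))\,N(z)}{N(h(z))^2}
\ \ge\ 1+\frac12\log N(h(z)).
\end{equation}
Thus $F$ increases $\Phi$ by at least $1$, and the increase tends to infinity
with $z$, uniformly in $u$.

We need one result from algebraic geometry: {\it a smooth, irreducible, separated
complex algebraic variety with an algebraic $\C^*$-action is an invariant Zariski
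open subset of a smooth complete variety with such an action.} This follows from
Sumihiro's equivariant completion theorem \cite{Su} and from functorial resolution
of singularities \cite[Chapter~3]{Ko}, which is equivariant and is an isomorphism
over the smooth locus.

\begin{lem}\label{model}
There exist a smooth complete irreducible variety $Z$, containing $T$ as a Zariski
open subset, and continuous functions $\Phi_0,\Phi_1:Z\to[-\infty,+\infty]$ such
that:

{\rm 1)} $\Phi_0=\Phi$ and $\Phi_1=\Phi\circ F$ on $T$, and $\Phi_1\ge\Phi_0+1$
on $Z$;

{\rm 2)} the sets $A_i=\{|\Phi_i|<\infty\}$ are Zariski open, and $F$ extends to
an isomorphism $\ol F:A_1\to A_0$ with $\Phi_0\circ\ol F=\Phi_1$;

{\rm 3)} $\xi$ extends holomorphically to $Z$, and $\ol F$ preserves it.
\end{lem}

\begin{proof}
{\sl Step 1.} {\it A partial compactification on which $\Phi$ is proper.}
Resolve the singularities of the closure of the graph of $h$ in
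$\PP^k\times\PP^k$. This gives a smooth projective variety $P$ containing $\C^k$
as a Zariski open subset, together with morphisms $\pi_0,\pi_1:P\to\PP^k$ which
extend the identity and $h$. Let $x_0$ be the section of $\ocal(1)$ which defines
the hyperplane at infinity. Its Fubini--Study norm at $z\in\C^k$ is $1/N(z)$.
Consider the Hermitian line bundle
$$L=\pi_0^*\ocal(1)\otimes\pi_1^*\ocal(-1).$$
Over $\C^k$ it has the frame $e=\pi_0^*x_0\otimes(\pi_1^*x_0)^{-1}$, and
$\|e(z)\|=N(h(z))/N(z)$.

Let $A$ be the complement of the zero section in $L$. The map $j(z,u)=u\,e(z)$
identifies $T$ with the part of $A$ over $\C^k$, and $\Phi=\log\|j\|$. Since $P$
is compact, the function $\log\|\cdot\|:A\to\R$ is proper.

\smallskip\noindent
{\sl Step 2.} {\it Gluing two copies.} Take two copies $A_0,A_1$ of $A$, and let
$\Phi_i$ be the function $\log\|\cdot\|$ on $A_i$. Embed $T$ in $A_0$ by $j$ and
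in $A_1$ by $j\circ F$. Let $Z^\circ$ be the union of $A_0$ and $A_1$ glued along
$T$. On $T$ we have $\Phi_0=\Phi$ and $\Phi_1=\Phi\circ F$. The identity map of
$A$, viewed as a map $\ol F:A_1\to A_0$, extends $F$ and satisfies
$\Phi_0\circ\ol F=\Phi_1$.

We claim that $Z^\circ$ is separated or, equivalently, Hausdorff in the classical
topology. If not, some sequence $(z_n,u_n)\in T$ converges both to a point of
$A_0\sm T$ and to a point of $A_1\sm T$. Then $z_n\to\infty$, and hence
$N(h(z_n))\to\infty$. But $\Phi$ and $\Phi\circ F$ are both bounded along the
sequence, which contradicts (\ref{gap}).

Scalar multiplication in $L$ defines $\C^*$-actions on $A_0$ and $A_1$. They agree
on $T$, because $F$ commutes with multiplication in $u$. So $\C^*$ acts
algebraically on $Z^\circ$, with generator $\xi$, and $\ol F$ is equivariant. Let
$Z$ be a smooth equivariant completion of $Z^\circ$. Then (3) holds.

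\smallskip\noindent
{\sl Step 3.} {\it Extension of $\Phi_i$.} Let $x\in Z\sm A_i$ and $C>0$. The set
$\{|\Phi_i|\le C\}$ is a compact subset of $A_i$, so $x$ has a connected open
neighborhood $U$ which misses it. The set $U\cap A_i$ is connected, since its
complement in $U$ is a proper analytic subset. Hence either $\Phi_i>C$ on all of
$U\cap A_i$, or $\Phi_i<-C$ on all of it. As $A_i$ is dense, the sign does not
depend on $C$ or $U$. We set $\Phi_i(x)=\pm\infty$ accordingly. All points of
$U\sm A_i$ receive the same value, so the extension is continuous, and (2) holds.
The inequality in (1) follows from (\ref{gap}) by continuity.
\end{proof}

We now identify the two ends of a fundamental domain. Consider the following open
subsets of $Z$:
$$\Om=\{\Phi_0<\tfrac14,\ \Phi_1>-\tfrac14\},\qquad
U_0=\{|\Phi_0|<\tfrac14\},\qquad U_1=\{|\Phi_1|<\tfrac14\}.$$
We have $\Phi_1>\frac34$ on $U_0$ and $\Phi_0<-\frac34$ on $U_1$. So $U_0$ and
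$U_1$ are disjoint subsets of $\Om$, and $\ol F:U_1\to U_0$ is a biholomorphism.
Let $\ol Y$ be the quotient of $\Om$ obtained by identifying each $x\in U_1$ with
$\ol F(x)$. The projection $\bar q:\Om\to\ol Y$ is open and locally injective.

\smallskip\noindent
{\it $\ol Y$ is a complex manifold.} We must show that it is Hausdorff. Since
$\bar q$ is open, it suffices to check that the graph of $\ol F|_{U_1}$ is closed
in $\Om\times\Om$. Suppose that $x_n\in U_1$, $x_n\to x\in\Om$ and
$\ol F(x_n)\to x'\in\Om$. Then $\Phi_1(x)=\Phi_0(x')$. This number is greater
than $-\frac14$ because $x\in\Om$, and less than $\frac14$ because $x'\in\Om$.
Hence $x\in U_1$ and $x'=\ol F(x)$.

\smallskip\noindent
{\it $\ol Y$ is compact.} The set $\Om_0=\{\Phi_0\le0\le\Phi_1\}$ is a compact
subset of $\Om$. Let $x\in\Om\sm\Om_0$. If $\Phi_0(x)>0$, then $x\in U_0$ and
$\ol F{}^{-1}(x)\in\Om_0$. If $\Phi_1(x)<0$, then $x\in U_1$ and
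$\ol F(x)\in\Om_0$. Thus $\bar q(\Om_0)=\ol Y$.

\smallskip\noindent
{\it $\ol Y$ contains $Y$.} Let $x\in T$ and put $\phi_n=\Phi(F^n(x))$ for
$n\in\Z$. By (\ref{gap}) we have $\phi_{n+1}\ge\phi_n+1$. The point $F^n(x)$ lies
in $\Om$ exactly when $\phi_n<\frac14$ and $\phi_{n+1}>-\frac14$. Let $m$ be the
largest integer with $\phi_m<\frac14$. The condition holds for $n=m$, and it fails
for $n>m$ and for $n\le m-2$. It holds for $n=m-1$ exactly when
$F^{m-1}(x)\in U_1$, in which case $F^{m-1}(x)$ is identified with $F^m(x)$.

So every orbit of $F$ meets $\Om$ in exactly one fiber of $\bar q$. We may
therefore identify $Y$ with $\bar q(\Om\cap T)$, and then $\bar q=q$ on
$\Om\cap T$. The preimage of $\ol Y\sm Y$ is $\Om\sm T$, so $\ol Y\sm Y$ is
analytic and nowhere dense.

\smallskip
It remains to verify the three properties. Property (i) follows from Lemma
\ref{model}(3).

For (ii), suppose that $q(z(t),u(t))$ has a limit in $\ol Y$. Using a local
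inverse of $\bar q$ near the limit, we lift this path, for $t$ near $1$, to a path
in $\Om\cap T$. Since $q$ is a covering with deck group $\langle F\rangle$, the
lift is $F^n(z(t),u(t))$ for a fixed integer $n$. As $z(t)$ is bounded,
$$\Phi_1\big(F^n(z(t),u(t))\big)=\Phi\big(F^{n+1}(z(t),u(t))\big)
=\log|u(t)|+O(1)\to-\infty .$$
This is impossible, because $\Phi_1>-\frac14$ on $\Om$.

For (iii), write $\gamma(s)=b+sv$ and $x(s)=F^{-1}(\gamma(s),1)$. Since $Z$ is
complete, the algebraic map $x:\C\to T$ extends to a holomorphic map
$\PP^1\to Z$. By the assumption on $v$, both $h\circ\gamma$ and
$h^{-1}\circ\gamma$ have degree at least two. So, as $s\to\infty$,
\begin{align*}
\Phi_0(x(s))&=\log N(\gamma(s))-\log N(h^{-1}(\gamma(s)))-\log\lambda\to-\infty,\\
\Phi_1(x(s))&=\log N(h(\gamma(s)))-\log N(\gamma(s))\to+\infty .
\end{align*}
Hence $x(\infty)\in\Om\sm T$. Near $s=\infty$ the map $\bar q\circ x$ is the
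required extension of $q(\gamma(s),1)$. This proves Proposition \ref{comp}, and
with it Theorem \ref{main} and Corollary \ref{stein}. \qed

\section{Generalizations and open questions}

If we do not ask that $X$ be simply connected, one surgery is enough and no
linearization is needed. The construction then applies to any attracting basin of
a regular automorphism, and to subvarieties of any codimension. It also shows that
the phenomenon occurs for locally biholomorphic maps.

\begin{prop}
Let $h$ be a regular automorphism of $\C^k$ with an attracting fixed point $a$,
let $B$ be the basin of $a$, and let $p\ge1$. Then there exist a compact complex
manifold $X$ of dimension $k+p$ and a locally biholomorphic map
$$f:\big[(\C^k\sm\{a\})\times(\C^p\sm\{0\})\big]\cup
\big[(B\sm\{a\})\times\C^p\big]\to X$$
which has no meromorphic extension at any point $(z,0)$ with $z\notin B$.
\end{prop}

\begin{proof}
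In \S2 let $u$ range over $\C^p\sm\{0\}$, read $|u|$ as its norm, and let $\xi$ be
the Euler field in $u$. Take for $A$ the complement of the zero section in
$L\otimes\C^p$. The construction of $\ol Y$ and the proof of property (ii) are
unchanged. So is the proof of Lemma \ref{surgery}, with $w\in\C^p$. Let $X$ be the
result of the surgery along $\{z=a\}$, and let $f$ be the quotient map by $F$.

If $z\notin B$ and $u\ne0$, the curve $t\mapsto f(z,tu)$, $t\in\C^*$, avoids the
neighborhood $R$ of $D$. By property (ii) it has no limit in $X\sm D$ as $t\to0$.
So it has no limit in $X$, and $f$ is not meromorphic at $(z,0)$.
\end{proof}

\begin{rem}
In the threefold of Theorem \ref{main}, the points $x$ for which $u\cdot x$
converges to a point of the fixed surface $D$ as $u\to0$ form the open set $R$.
This set is not dense, as it misses $q(\Sigma\times\C^*)$. For a $\C^*$-action on
a connected compact K\"ahler manifold, Siu's theorem applied to the orbit map
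rules out such behavior.
\end{rem}

We leave two questions open. The first is to characterize the closed sets
$K\subset\De$ for which $K\times\{0\}$ is exactly the set of essential
singularities of a holomorphic map from $\De\times(\De\sm\{0\})$ to some compact
manifold. Corollary \ref{stein} prescribes such a set only approximately. The
second is whether a metric condition other than those of \cite{Iv-2}, such as the
existence of a balanced metric on $X$, forces extension across a dense open subset
of the hypersurface.

\end{document}
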